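\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newenvironment{prf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\par\smallskip\noindent}
\newcommand{\Ml}{M_{\rm loc}}
\newcommand{\Mit}[1]{M_{\rm loc}^{(#1)}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\BC}{\mathbb{C}}

\begin{document}

\title{On the heights of local multiplier towers of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every ordinal $\gamma$ there is a unital primitive $AF$-algebra $A$, of density character $\max\{|\gamma|,\aleph_1\}$, whose tower
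$A\subseteq \Ml(A)\subseteq \Ml(\Ml(A))\subseteq\cdots$
of iterated local multiplier algebras increases strictly up to stage $\gamma$ and is constant afterwards.
This settles the stabilization problem for such towers, raised by Frank.
To our knowledge, no $C^*$-algebra with different second and third local multiplier algebras was known before.
Every stage of our towers is computed explicitly.

We also compare heights with the type decomposition of Ng and Wong.
Discrete $C^*$-algebras have height at most two, whereas all ordinals occur for prime algebras of finite type II and of type III.
Moreover, every successor ordinal is the height of a $C^*$-algebra that is strongly Morita equivalent to one of height zero.
\end{abstract}

\maketitle

\section{Introduction}

Elliott \cite{Ell76} and Pedersen \cite{Ped78}, in their work on automorphisms and derivations of a $C^*$-algebra $A$, considered the inductive limit of the multiplier algebras of the essential ideals of $A$.
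This limit is now called the \emph{local multiplier algebra} $\Ml(A)$ (see \cite{AM03}).
Since $\Ml(A)$ has essential ideals of its own, the construction can be repeated, and Pedersen asked whether anything new is obtained in this way.

Let us first fix the terminology.

\begin{defn}
Let $A$ be a $C^*$-algebra.
\smnoind
(a) The \emph{local multiplier tower} of $A$ is given by $\Mit{0}(A):=A$ and $\Mit{\alpha+1}(A):=\Ml(\Mit{\alpha}(A))$, with inductive limits taken at limit ordinals.
\smnoind
(b) The \emph{height} $\hgt(A)$ is the least ordinal $\alpha$ for which the inclusion $\Mit{\alpha}(A)\subseteq\Mit{\alpha+1}(A)$ is an equality.
\end{defn}

The tower lies in the injective envelope of $A$ (see \cite{Fr,FP03}), so the height exists for reasons of cardinality.
Unital simple $C^*$-algebras and $AW^*$-algebras have height zero, and commutative $C^*$-algebras have height at most one.
Somerset \cite{So00} showed that $\hgt(A)\leq2$ if $A$ is separable and its primitive spectrum has a dense $G_\delta$-set of closed points (see also \cite[Theorem 3.2]{AM11}).
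Ara and Mathieu \cite{AM06} answered Pedersen's question by constructing an $AF$-algebra with $\hgt(A)>1$.
Further examples, among them $C[0,1]\otimes\CK(\ell^2)$, which has height two, were found in \cite{AM08,AM11,AFM09}.
Argerami, Farenick and Massey \cite{AFM11} obtained the bound $\hgt(A)\leq 2$ for a class of continuous trace algebras, without assuming separability.

Frank asked in \cite[Problem 6]{Fr} whether the process of repeatedly taking local multiplier algebras stabilizes.
The results above leave room for it to stop after two steps in all cases.
Indeed, Mathieu remarks at the end of \cite{Ma} that no example with $\Mit{2}(A)\neq\Mit{3}(A)$ appears to be known, and we are not aware of a later one.
Our main result says that no number of steps, finite or transfinite, suffices for all $C^*$-algebras, and it determines the possible heights.
Here, an \emph{$AF$-algebra} is the closure of a directed union of finite dimensional $C^*$-algebras.

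\begin{thm}\label{thm:main1}
For every ordinal $\gamma$, there is a unital primitive $AF$-algebra $A$ of density character $\max\{|\gamma|,\aleph_1\}$ with $\hgt(A)=\gamma$.
Moreover, each $\Mit{\alpha}(A)$ is a primitive $AF$-algebra with a faithful tracial state (see Theorem \ref{thm:height}).
\end{thm}

Ng and Wong \cite{NW} describe classes of $C^*$-algebras by means of strong Morita equivalence and essential extension, decompose an essential ideal of any $C^*$-algebra into five types, and regard prime $C^*$-algebras as the factors of this theory.
A local multiplier tower is made up of essential extensions of essential ideals.
We work with a class of prime $C^*$-algebras which is stable under $\Ml$ \emph{up to essential extension}, and on which the induced operation can be computed.
Such a class is given in Theorem \ref{thm:tower}.
On a suitable subclass, $\Ml$ turns into the saturation of monomial ideals in infinitely many variables, and saturation can be made to go on for any prescribed number of steps.

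The relation between heights and types is as follows.
Part (a) is a quick consequence of \cite{AFM11} and \cite{PZ00}, and is included for comparison.

\begin{thm}\label{thm:main2}
(a) Every discrete $C^*$-algebra has height at most two (see Proposition \ref{prop:discrete}).
\smnoind
(b) Every ordinal is the height of a prime type {\rm II} finite $C^*$-algebra, and also of a prime type {\rm III} $C^*$-algebra (see Proposition \ref{prop:II-III}).
\smnoind
(c) Every successor ordinal is the height of a prime type {\rm II} essentially infinite $C^*$-algebra that is strongly Morita equivalent to a $C^*$-algebra of height zero (see Proposition \ref{prop:Morita}).
\end{thm}

Several ingredients have classical origins.
Our algebras are twisted versions, with coefficients and over an uncountable set, of the gauge invariant CAR algebra.
The analysis of their ideals follows Bratteli's use of the Pascal triangle in \cite{Br72}.
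Proposition \ref{prop:ext} is a non-commutative relative of Glicksberg's theorem \cite{Gl59} that an uncountable product of compact spaces is the Stone--\v{C}ech compactification of its $\Sigma$-products, and its counting argument is the one familiar from the Tychonoff plank.
The rank functions in Section 5 are the usual ones for well-founded relations.
Theorem \ref{thm:main1} may also be compared with Thomas' result \cite{Th85} that every ordinal is the height of an automorphism tower of a group.

All the arguments take place in ZFC.
Our examples are non-separable, and we do not decide whether a separable $C^*$-algebra can have height greater than two.

\section{Notations and preliminaries}

All ideals of $C^*$-algebras are closed and two-sided, and all tensor products of $C^*$-algebras are minimal.
As in \cite{NW}, an \emph{essential extension} of $B$ is a $C^*$-algebra containing $B$ as an essential ideal.

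We will compute local multiplier algebras inside the algebra $\CB(H)$ of bounded operators on a fixed Hilbert space.
For a $C^*$-subalgebra $B\subseteq\CB(H)$, the \emph{support} $s(B)$ is the projection onto $\overline{BH}$.
By \cite[Proposition 3.12.3]{Ped79}, we may identify
$$M(B)=\{T\in s(B)\CB(H)s(B): TB\subseteq B \text{ and } BT\subseteq B\}.$$
The following standard facts will be used.
\begin{enumerate}[(F1)]
\item If $J$ is an ideal of $B$ with $s(J)=s(B)$, then $M(B)\subseteq M(J)$ (because $J=\overline{BJ}=\overline{JB}$), and this inclusion is the restriction of multipliers.
\item If $B$ is the closure of a directed union of $C^*$-subalgebras $B_i$, then every non-zero ideal of $B$ has non-zero intersection with some $B_i$ (otherwise, the quotient map would be isometric).
\end{enumerate}

We say that a non-zero $C^*$-subalgebra $B\subseteq\CB(H)$ is \emph{evenly supported} if $s(J)=s(B)$ for every non-zero ideal $J$ of $B$.

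\begin{lem}\label{lem:concrete}
Let $B\subseteq \CB(H)$ be evenly supported.
\smnoind
(a) $B$ is prime, and $\Ml(B)$ is the norm closure in $\CB(H)$ of the union of the algebras $M(J)$, where $J$ runs through the non-zero ideals of $B$.
\smnoind
(b) If $E$ is a $C^*$-algebra with $B\subseteq E\subseteq M(B)$, then $E$ is evenly supported, and $\Ml(E)=\Ml(B)$ as subalgebras of $\CB(H)$.
\end{lem}
\begin{prf}
(a) Orthogonal ideals have orthogonal supports.
Hence $B$ is prime, and all its non-zero ideals are essential.
The second claim follows from (F1).
\smnoind
(b) Clearly, $s(E)=s(B)$ and $B$ is an essential ideal of $E$.
Thus, every non-zero ideal of $E$ contains a non-zero ideal of $B$, and every ideal of $B$ is an ideal of $E$.
Both claims now follow, the second one from part (a) and (F1).
\end{prf}

\section{An extension property of uncountable tensor products}

In this section, $L$ is an uncountable set and $H_0$ is a non-zero Hilbert space.
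The letters $F,F',w,x,y,z$ always stand for finite subsets of $L$.
Fix an infinite subset of $L$ with infinite complement, and let $\Omega$ be the collection of subsets of $L$ that differ from it by a finite set.
Put $H:=\ell^2(\Omega)\otimes H_0$.

For $x,y\subseteq F$, define an operator $e^F_{x,y}$ on $\ell^2(\Omega)$ by
$$e^F_{x,y}\delta_X:=\begin{cases}\delta_{(X\setminus F)\cup x}&\text{if } X\cap F=y,\\ 0&\text{otherwise}\end{cases}\qquad(X\in\Omega).$$
For fixed $F$, these are non-zero matrix units with $\sum_{x\subseteq F}e^F_{x,x}=1$, and
\begin{equation}\label{eqt:refine}
e^F_{x,y}=\sum_{z\subseteq F'\setminus F}e^{F'}_{x\cup z,\,y\cup z}\qquad(F\subseteq F').
\end{equation}
Let $N_F\subseteq\CB(H)$ be the $C^*$-algebra of all operators of the form
\begin{equation}\label{eqt:matrix}
T=\sum_{x,y\subseteq F}e^F_{x,y}\otimes T_{x,y}\qquad(T_{x,y}\in\CB(H_0)),
\end{equation}
and let $N$ be the norm closure of the directed union $\bigcup_FN_F$.
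In other words, $N=\big(\bigotimes_LM_2\big)\otimes\CB(H_0)$.

Given $T\in\bigcup_FN_F$ and $x,y$, we write $T$ as in \eqref{eqt:matrix} with $F\supseteq x\cup y$, and set $T[x,y]:=T_{x,y}$.
By \eqref{eqt:refine}, this does not depend on $F$.
The map $T\mapsto T[x,y]$ is contractive, and we extend it to $N$ by continuity.

A \emph{cylinder of type $(i,j)$} is a projection $e^F_{w,w}\otimes1$ with $w\subseteq F$, $|w|=i$ and $|F\setminus w|=j$.
Since the members of $\Omega$ are infinite and have infinite complements, the ranges of the cylinders of any given type span a dense subspace of $H$.

\begin{lem}\label{lem:entries}
Let $T\in N$.
\smnoind
(a) The net $\Phi_F(T):=\sum_{x,y\subseteq F}e^F_{x,y}\otimes T[x,y]$ converges to $T$ in norm.
\smnoind
(b) For any $x,y$ and $\epsilon>0$, there is $F\supseteq x\cup y$ such that $\|T[x\cup z,y\cup z]-T[x,y]\|<\epsilon$ whenever $z\cap F=\emptyset$.
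\smnoind
(c) If $e=e^F_{w,w}\otimes1$ and $y\cap F=w$, then $(Te)[x,y]=T[x,y]$ for all $x$.
\end{lem}
\begin{prf}
(a) On $N_{F'}$, with $F'\supseteq F$, the map $\Phi_F$ takes a matrix to a principal submatrix.
Hence $\Phi_F$ is contractive on $N$.
Moreover, it fixes $N_F$ pointwise.
\smnoind
(b) If $T\in N_F$, $x\cup y\subseteq F$ and $z\cap F=\emptyset$, then $T[x\cup z,y\cup z]=T[x,y]$ by \eqref{eqt:refine}.
The general case follows by approximation.
\smnoind
(c) For $T\in N_{F'}$ with $F'\supseteq F\cup x\cup y$, this is a matrix computation using \eqref{eqt:refine}.
It extends to $N$ by continuity.
\end{prf}

The next result is the reason for taking $L$ uncountable.

\begin{prop}\label{prop:ext}
Let $T\in\CB(H)$ and $i,j\geq0$.
If $Te\in N$ for every cylinder $e$ of type $(i,j)$, then $T\in N$.
\end{prop}
\begin{prf}
For $a\in L$, set $v_a:=e^{\{a\}}_{\emptyset,\{a\}}\otimes1$ and $p_a:=v_a^*v_a$.
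Then $p_a$ is a cylinder of type $(1,0)$, and $v_av_a^*=1-p_a$.
We first prove the following claim.
\begin{quotation}
If $S\in\CB(H)$ and $Sp_a\in N$ for all $a$ in a cofinite subset $L_0\subseteq L$, then $S\in N$.
\end{quotation}

Consider the unital completely positive maps
$$\sigma_a(Y):=p_aYp_a+v_aYv_a^*\qquad(Y\in\CB(H)).$$
They commute with one another and leave $N$ invariant.
Furthermore, $\sigma_a(Y)=\sigma_a(Yp_a)$, and $\sigma_a(Yp_b)=\sigma_a(Y)p_b$ for $b\neq a$.
As $\sigma_a$ fixes $N_F$ pointwise when $a\notin F$, the set
\begin{equation}\label{eqt:finite}
\{a\in L:\|\sigma_a(Y)-Y\|>\epsilon\}\ \text{ is finite}\qquad(Y\in N;\ \epsilon>0).
\end{equation}
In particular, each $Y\in N$ is fixed by all but countably many of the maps $\sigma_a$.

By assumption, $\sigma_a(S)=\sigma_a(Sp_a)\in N$ for $a\in L_0$.
Choose distinct elements $a_1,a_2,\dots$ in $L_0$.
Since $L_0$ is uncountable, there is $b\in L_0$ such that $\sigma_b$ fixes $\sigma_{a_k}(S)$ for every $k$.
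Put $S_0:=\sigma_b(S)\in N$.
Then
$$\sigma_{a_k}(S-S_0)=\sigma_{a_k}(S)-\sigma_b(\sigma_{a_k}(S))=0\qquad(k\geq1).$$
For $a\in L_0$, the operator $(S-S_0)p_a$ lies in $N$, and \eqref{eqt:finite} gives
$$(S-S_0)p_a=\lim_k\sigma_{a_k}\big((S-S_0)p_a\big)=\lim_k\sigma_{a_k}(S-S_0)\,p_a=0.$$
Every member of $\Omega$ meets $L_0$, so the ranges of the projections $p_a$ ($a\in L_0$) span a dense subspace of $H$.
Thus $S=S_0$, which proves the claim.
Replacing $v_a$ with $v_a^*$, and the members of $\Omega$ with their complements, one obtains the same claim with $1-p_a$ in place of $p_a$.

We now argue by induction on $i+j$.
The only cylinder of type $(0,0)$ is $1$, so this case is trivial.
Suppose that $i\geq1$, and let $f=e^F_{w,w}\otimes1$ be a cylinder of type $(i-1,j)$.
For $a\notin F$, the projection $fp_a$ is a cylinder of type $(i,j)$, whence $Tfp_a\in N$.
The claim gives $Tf\in N$.
As $f$ is arbitrary, the induction hypothesis yields $T\in N$.
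The case $j\geq1$ is the same, with $1-p_a$ in place of $p_a$.
\end{prf}

\section{A class of prime $C^*$-algebras and their local multiplier algebras}

Let $\Lambda$ be an infinite set and $\Gamma$ be the free commutative monoid on $\Lambda$, written additively.
We denote by $|g|$ the degree of $g\in\Gamma$, and by $\Gamma_k$ the set of elements of degree $k$.
Let $\{u_\lambda\}_{\lambda\in\Lambda}$ be commuting unitaries on $H_0$, and let $g\mapsto u_g$ be the resulting representation of $\Gamma$.

We apply Section 3 to $L:=\Lambda\times\omega_1$.
For a finite set $x\subseteq L$, we put
$$g(x):=\sum_{(\lambda,\xi)\in x}\lambda\ \in\ \Gamma_{|x|}\qquad\text{and}\qquad u_x:=u_{g(x)}.$$
Notice that $u_{x\cup z}=u_xu_z$ when $x\cap z=\emptyset$.
Notice also that for any $g\in\Gamma$ and any $F$, there is $z$ disjoint from $F$ with $g(z)=g$.

\subsection{The algebras and their ideals}

\begin{defn}
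A sequence $\bD=(D_k)_{k\geq0}$ of non-zero $C^*$-subalgebras of $\CB(H_0)$ is said to be
\smnoind
(a) \emph{admissible} if $u_\lambda^*D_ku_\lambda\subseteq D_{k+1}$ for all $k\geq 0$ and $\lambda\in\Lambda$;
\smnoind
(b) \emph{simple} if every $D_k$ is a simple $C^*$-algebra.
\end{defn}

Let $\bD$ be admissible.
For $0\leq k\leq|F|$, consider the \emph{block}
$$A_{F,k}:=\operatorname{span}\big\{e^F_{x,y}\otimes u_xdu_y^*:\ x,y\subseteq F;\ |x|=|y|=k;\ d\in D_k\big\}.$$
It is a $C^*$-algebra isomorphic to a full matrix algebra over $D_k$.
For fixed $F$, the blocks are mutually orthogonal, and we set $A_F:=\bigoplus_{k=0}^{|F|}A_{F,k}$.
If $F\subseteq F'$, then \eqref{eqt:refine} gives
\begin{equation}\label{eqt:Pascal}
e^F_{x,y}\otimes u_xdu_y^*=\sum_{z\subseteq F'\setminus F}e^{F'}_{x\cup z,\,y\cup z}\otimes u_{x\cup z}(u_z^*du_z)u_{y\cup z}^*.
\end{equation}
Since $u_z^*D_ku_z\subseteq D_{k+|z|}$, we have $A_F\subseteq A_{F'}$.
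Hence
$$A(\bD):=\overline{{\bigcup}_FA_F}$$
is a $C^*$-subalgebra of $N$.
By \eqref{eqt:Pascal} again, for fixed $n\geq0$, the ideals $\bigoplus_{n\leq k\leq|F|-n}A_{F,k}$ of $A_F$ increase with $F$.
The closure of their union is a non-zero ideal of $A(\bD)$, which we denote by $I_n(\bD)$.
These ideals decrease with $n$, and $I_n(\bD)$ depends only on the algebras $D_k$ with $k\geq n$.

\begin{lem}\label{lem:ideals}
Let $\bD$ be an admissible sequence.
\smnoind
(a) An element $T\in N$ belongs to $A(\bD)$ if and only if, for all $x$ and $y$,
\begin{equation}\label{eqt:member}
T[x,y]=0\ \text{ if }|x|\neq|y|,\quad\text{and}\quad T[x,y]\in u_xD_{|y|}u_y^*\ \text{ if }|x|=|y|.
\end{equation}
In particular, the subalgebra $A(\bD)\subseteq N$ determines $\bD$.
\smnoind
(b) $A(\bD)e\subseteq I_n(\bD)$ for every cylinder $e$ of type $(n,n)$.
Moreover, $s(I_n(\bD))=s(A(\bD))$.
\smnoind
(c) If $\bD$ is simple, then every non-zero ideal of $A(\bD)$ contains some $I_n(\bD)$.
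In this case, $A(\bD)$ is evenly supported and primitive.
\end{lem}
\begin{prf}
(a) For fixed $x,y$, Condition \eqref{eqt:member} defines a closed subspace of $N$, which contains $A_F$ for all $F\supseteq x\cup y$ and hence contains $A(\bD)$.
Conversely, if \eqref{eqt:member} holds for all $x,y$, then $\Phi_F(T)\in A_F$, and Lemma \ref{lem:entries}(a) applies.
It follows that $D_{|x|}=\{u_x^*T[x,x]u_x:T\in A(\bD)\}$.
\smnoind
(b) For large $F$, the projection $e$ is a sum of projections $e^F_{y,y}\otimes1$ with $n\leq|y|\leq|F|-n$.
Hence $A_Fe\subseteq I_n(\bD)$, which gives the first claim.
The second one follows because the ranges of the cylinders of type $(n,n)$ span a dense subspace of $H$.
\smnoind
(c) Let $J$ be a non-zero ideal.
By (F2) and the simplicity of the blocks, $J$ contains some $A_{F,k}$.
Put $n:=|F|$ and let $F'\supseteq F$.
By \eqref{eqt:Pascal}, a non-zero element $e^F_{x,x}\otimes u_xdu_x^*$ of $A_{F,k}$ has a non-zero component in $A_{F',l}$ whenever $k\leq l\leq k+|F'|-n$.
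The ideal $J\cap A_{F'}$ of $A_{F'}$ therefore contains all these blocks.
As $0\leq k\leq n$, they include those with $n\leq l\leq|F'|-n$.
Thus $I_n(\bD)\subseteq J$.

By part (b), $A(\bD)$ is evenly supported, and so it is prime.
Consequently, for each $n$, the primitive ideals that do not contain $I_n(\bD)$ form a dense open subset of the primitive spectrum.
The latter is a Baire space (see \cite[Theorem 4.3.5]{Ped79}), so some primitive ideal contains none of the $I_n(\bD)$.
This ideal must be zero.
\end{prf}

\subsection{Multipliers of the ideals}

For an admissible sequence $\bD$ and $n\geq0$, we define $\bD^{[n]}$ by
$$D^{[n]}_k:=\bigcap_{g\in\Gamma_{n-k}}u_gD_nu_g^*\quad(k<n)\qquad\text{and}\qquad D^{[n]}_k:=D_k\quad(k\geq n).$$
Since $\lambda+\Gamma_{n-k-1}\subseteq\Gamma_{n-k}$ for $k<n$ and $\lambda\in\Lambda$, the sequence $\bD^{[n]}$ is admissible.
Since $D_n\subseteq u_\lambda D_{n+1}u_\lambda^*$ for all $n$ and $\lambda$, one has $D_k\subseteq D^{[n]}_k\subseteq D^{[n+1]}_k$.

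\begin{prop}\label{prop:mult}
Let $\bD$ be an admissible sequence and $n\geq0$.
\smnoind
(a) If $T\in\CB(H)$ and $Te\in A(\bD)$ for every cylinder $e$ of type $(n,n)$, then $T\in A(\bD^{[n]})$.
\smnoind
(b) $s(A(\bD^{[n]}))=s(A(\bD))$ and $M(I_n(\bD))=M(A(\bD^{[n]}))$.
\end{prop}
\begin{prf}
(a) Proposition \ref{prop:ext} tells us that $T\in N$.
It remains to verify \eqref{eqt:member} for the sequence $\bD^{[n]}$.

Suppose first that $|y|\geq n$.
Let $F$ consist of $n$ points of $y$ and $n$ points outside $y$, and put $w:=y\cap F$.
Then $e:=e^F_{w,w}\otimes1$ is a cylinder of type $(n,n)$, and $T[x,y]=(Te)[x,y]$ by Lemma \ref{lem:entries}(c).
As $Te\in A(\bD)$, Condition \eqref{eqt:member} holds for the pair $(x,y)$.

Suppose now that $k:=|y|<n$, and fix $g\in\Gamma_{n-k}$.
By Lemma \ref{lem:entries}(b), $T[x,y]$ is a norm limit of entries $T[x\cup z,y\cup z]$ with $z\cap(x\cup y)=\emptyset$ and $g(z)=g$.
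The first case applies to these entries, because $|y\cup z|=n$.
If $|x|\neq k$, they all vanish, and so does $T[x,y]$.
If $|x|=k$, they all lie in the closed subspace $u_xu_gD_nu_g^*u_y^*$, and so does $T[x,y]$.
Since $g$ is arbitrary, we obtain $u_x^*T[x,y]u_y\in D^{[n]}_k$.
\smnoind
(b) Put $I:=I_n(\bD)=I_n(\bD^{[n]})$ and $B:=A(\bD^{[n]})$.
Lemma \ref{lem:ideals}(b), applied to both sequences, shows that $s(B)=s(I)=s(A(\bD))$.
As $I$ is an ideal of $B$, we get $M(B)\subseteq M(I)$ from (F1).

Conversely, let $S\in M(I)$ and $b\in B$.
For any cylinder $e$ of type $(n,n)$, one has $be\in I$ by Lemma \ref{lem:ideals}(b), and hence $Sbe\in I\subseteq A(\bD)$.
Part (a) gives $Sb\in B$.
Likewise, $bS=(S^*b^*)^*\in B$.
Thus $S\in M(B)$.
\end{prf}

\subsection{The tower}

If $\{\bD_i\}$ is an increasing net of admissible sequences, we write $\bigvee_i\bD_i$ for the sequence obtained by taking the closure of the union in each term.
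It is admissible, and the definition of the blocks shows that
\begin{equation}\label{eqt:cont}
A\Big({\bigvee}_i\bD_i\Big)=\overline{{\bigcup}_iA(\bD_i)}.
\end{equation}
We define $\bD^{(0)}:=\bD$ and $\bD^{(\alpha+1)}:=\bigvee_n(\bD^{(\alpha)})^{[n]}$, as well as $\bD^{(\alpha)}:=\bigvee_{\beta<\alpha}\bD^{(\beta)}$ for a limit ordinal $\alpha$.

\begin{thm}\label{thm:tower}
Let $\bD$ be an admissible sequence such that $\bD^{(\alpha)}$ is simple for every ordinal $\alpha$.
The local multiplier tower of $A:=A(\bD)$ can be realized in $\CB(H)$ in such a way that the following hold for all $\alpha$.
\smnoind
(a) $A(\bD^{(\alpha)})\subseteq\Mit{\alpha}(A)\subseteq M(A(\bD^{(\alpha)}))$.
In particular, $\Mit{\alpha}(A)$ is an essential extension of $A(\bD^{(\alpha)})$.
\smnoind
(b) $\Mit{\alpha+1}(A)$ is the closure of the increasing union $\bigcup_nM\big(A((\bD^{(\alpha)})^{[n]})\big)$.
\smnoind
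(c) If $D_0$ contains the identity operator of $H_0$, then $\Mit{\alpha}(A)=A(\bD^{(\alpha)})$.
\end{thm}
\begin{prf}
We begin with an observation.
Suppose that $\{B_i\}$ and $\{E_i\}$ are increasing nets of $C^*$-subalgebras of $\CB(H)$, with $s(B_i)=s(A)$ and $B_i\subseteq E_i\subseteq M(B_i)$.
Let $B$ and $E$ be the closures of their unions.
Then $s(B)=s(A)$ and $B\subseteq E\subseteq M(B)$, because $E_iB_j\subseteq B_l$ whenever $l\geq i,j$.

We prove part (a), together with the equality $s(A(\bD^{(\alpha)}))=s(A)$, by transfinite induction, and obtain part (b) along the way.
The case $\alpha=0$ is trivial.
At a limit ordinal, the observation and \eqref{eqt:cont} give the result.

Assume that both statements hold for $\alpha$.
By Lemma \ref{lem:ideals}(c), $A(\bD^{(\alpha)})$ is evenly supported, and each of its non-zero ideals contains some $I_n(\bD^{(\alpha)})$.
Lemma \ref{lem:concrete} and (F1) yield
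$$\Mit{\alpha+1}(A)=\Ml(A(\bD^{(\alpha)}))=\overline{{\bigcup}_nM(I_n(\bD^{(\alpha)}))},$$
where the union is increasing.
By Proposition \ref{prop:mult}(b), this is part (b) for $\alpha$.
Now apply the observation to $B_n:=A((\bD^{(\alpha)})^{[n]})$ and $E_n:=M(B_n)$.
In view of \eqref{eqt:cont}, this proves both statements for $\alpha+1$.

Finally, under the assumption of part (c), the algebra $A(\bD^{(\alpha)})$ contains $A_\emptyset=1\otimes D_0$.
It is therefore unital, and coincides with its multiplier algebra.
\end{prf}

\section{Towers of prescribed heights}

\subsection{Saturation of monomial ideals}

A (possibly empty) subset $W\subseteq\Gamma$ is called a \emph{monomial ideal} if $W+\Gamma\subseteq W$.
In this case, the sets
$$W^{[n]}:=W\cup\{g\in\Gamma:|g|<n\text{ and }g+\Gamma_{n-|g|}\subseteq W\}$$
form an increasing sequence of monomial ideals.
Their union is the \emph{saturation}
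$$W':=\{g\in\Gamma:g+\Gamma_m\subseteq W\text{ for some }m\geq0\}.$$
We put $W^{(0)}:=W$ and $W^{(\alpha+1)}:=(W^{(\alpha)})'$, and take unions at limit ordinals.
The least $\alpha$ with $W^{(\alpha+1)}=W^{(\alpha)}$ will be called the \emph{length} of $W$.

\begin{eg}\label{eg:three}
Let $\Lambda$ consist of distinct symbols $\lambda_i$ and $\lambda_{i,j}$ ($i,j\geq1$), and let $W$ be the complement of
$$\{a\lambda_i+b\lambda_{i,j}:\ i,j\geq1;\ 0\leq a\leq i;\ 0\leq b\leq j\}.$$
The complements of $W^{(1)}$, $W^{(2)}$ and $W^{(3)}$ are $\{a\lambda_i:i\geq 1;\ 0\leq a\leq i\}$, $\{0\}$ and $\emptyset$, respectively.
Hence $W$ has length three.
\end{eg}

\begin{lem}\label{lem:length}
Let $\gamma$ be an ordinal, and suppose that $|\Lambda|=\max\{|\gamma|,\aleph_0\}$.
\smnoind
(a) There is a monomial ideal of length $\gamma$.
\smnoind
(b) If $\gamma=\beta+1$, there is a monomial ideal $W$ such that $W\cap\Gamma_1$ is infinite and $W^{(\beta)}=\Gamma\setminus\{0\}$.
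\end{lem}
\begin{prf}
Call the complement of a monomial ideal a \emph{lower set}.
For a lower set $\CT$, put
$$\partial\CT:=\{g\in\Gamma:g+\lambda\in\CT\text{ for some }\lambda\in\Lambda\},$$
which is a lower set contained in $\CT$.
Define $\partial^\eta\CT$ by iteration, with intersections at limit ordinals.
For finite $m$, one has $g\in\partial^m\CT$ if and only if $g+\Gamma_m$ meets $\CT$.
Thus, if $W=\Gamma\setminus\CT$, then $\Gamma\setminus W'=\partial^\omega\CT$, and by induction,
\begin{equation}\label{eqt:derivative}
\Gamma\setminus W^{(\alpha)}=\partial^{\omega\cdot\alpha}\CT.
\end{equation}

A \emph{rank function} on $\CT$ is an ordinal valued function $\rho$ satisfying
$$\rho(g)=\sup\{\rho(g+\lambda)+1:\lambda\in\Lambda;\ g+\lambda\in\CT\}\qquad(g\in\CT),$$
where $\sup\emptyset=0$.
For such a function, induction on $\eta$ gives $\partial^\eta\CT=\{g\in\CT:\rho(g)\geq\eta\}$.
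Moreover, $\rho(g)<\rho(0)$ for all non-zero $g\in\CT$.

For each ordinal $\xi$, we construct a lower set $\CT_\xi$, on at most $\max\{|\xi|,\aleph_0\}$ generators, with a rank function $\rho_\xi$ such that $\rho_\xi(0)=\xi$.
Let $\CT_0:=\{0\}$.
Given $\CT_\xi$, take a new generator $\mu$, let $\CT_{\xi+1}:=\CT_\xi\cup(\mu+\CT_\xi)$, and set
$$\rho_{\xi+1}(\mu+g):=\rho_\xi(g)\quad\text{and}\quad\rho_{\xi+1}(g):=\rho_\xi(g)+1\qquad(g\in\CT_\xi).$$
The defining identity at $\mu+g$ is inherited from $\rho_\xi$.
At $g$, the successor $\mu+g$ contributes $\rho_\xi(g)+1$, while any other successor $g+\lambda$ contributes $\rho_\xi(g+\lambda)+2\leq\rho_\xi(g)+1$.
So $\rho_{\xi+1}$ is a rank function.
For a limit ordinal $\xi$, let $\CT_\xi$ be the union of copies of the sets $\CT_\eta$ ($\eta<\xi$) on pairwise disjoint sets of generators.
The non-zero elements keep their successors and their ranks, and $0$ receives the rank $\sup_{\eta<\xi}\eta=\xi$.
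\smnoind
(a) Realize $\CT_{\omega\cdot\gamma}$ in $\Gamma$ so that some generator $\nu\in\Lambda$ is not used.
Put $P:=\{m\nu:m\geq0\}$ and $\CT:=\CT_{\omega\cdot\gamma}\cup P$.
Since $\partial P=P$, one has
$$\partial^\eta\CT=\{g\in\CT_{\omega\cdot\gamma}:\rho_{\omega\cdot\gamma}(g)\geq\eta\}\cup P$$
for all $\eta$.
This set equals $P$ when $\eta\geq\omega\cdot\gamma$.
When $\eta<\omega\cdot\gamma=\rho_{\omega\cdot\gamma}(0)$, it contains a generator different from $\nu$.
By \eqref{eqt:derivative}, $\Gamma\setminus\CT$ has length $\gamma$.
\smnoind
(b) Realize $\CT_{\omega\cdot\beta}$ in $\Gamma$ so that infinitely many generators are not used, and let $W$ be its complement.
The conclusion follows from \eqref{eqt:derivative}.
\end{prf}

\subsection{From monomial ideals to $C^*$-algebras}

Let $G\supseteq\Gamma$ be the free abelian group on $\Lambda$.

\begin{defn}
A \emph{coefficient system} consists of commuting unitaries $\{u_\lambda\}_{\lambda\in\Lambda}$ on a Hilbert space $H_0$ and an injective map $E\mapsto D(E)$, from the subsets of $G$ to the non-zero simple $C^*$-subalgebras of $\CB(H_0)$, such that
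\begin{enumerate}[(C1)]
\item $u_\lambda^*D(E)u_\lambda=D(E+\lambda)$ for all $\lambda\in\Lambda$;
\item $D(\bigcap_iE_i)=\bigcap_iD(E_i)$ for every non-empty family $\{E_i\}$;
\item $D(\bigcup_iE_i)=\overline{\bigcup_iD(E_i)}$ for every increasing net $\{E_i\}$.
\end{enumerate}
\end{defn}

\begin{eg}\label{eg:systems}
(a) Let $Q$ be a unital simple $C^*$-algebra and $U:=\bigotimes_GM_2$.
For $E\subseteq G$, let $U(E)$ be the unital $C^*$-subalgebra generated by the tensor factors indexed by $E$ (so $U(\emptyset)=\BC1$).
Let $G$ act on $U$ by translation, and represent $(U\rtimes_rG)\otimes Q$ faithfully and unitally on a Hilbert space $H_0$.
Put $D(E):=U(E)\otimes Q$, and let $u_\lambda$ be the canonical unitary implementing the translation by $-\lambda$.

The algebra $D(E)$ is simple, being the closure of a directed union of matrix algebras over $Q$.
Injectivity, (C1) and (C3) are clear.
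To see (C2), let $P_E:U\otimes Q\to D(E)$ be the conditional expectation that applies the normalized trace to the factors outside $E$.
Then $P_EP_{E'}=P_{E\cap E'}$.
Hence, an element $d\in\bigcap_iD(E_i)$ is fixed by $P_E$ for every finite intersection $E$ of the sets $E_i$.
Along the net of finite subfamilies, these expectations converge pointwise in norm to $P_{\bigcap_iE_i}$, as one sees on elementary tensors.
Thus $d\in D(\bigcap_iE_i)$.
The opposite inclusion is obvious.
\smnoind
(b) Let $H_0:=\BC\oplus\ell^2(G)$, and let $u_\lambda$ fix the summand $\BC$ and send $\delta_h$ to $\delta_{h-\lambda}$.
Then $D(E):=\CK(\BC\oplus\ell^2(E))$ defines a coefficient system.
\end{eg}

Given a coefficient system and a monomial ideal $W$, we put
$$\bD_W:=\big(D(W\cap\Gamma_k)\big)_{k\geq0}.$$
By (C2), the map $D$ preserves inclusions.
Together with (C1), this shows that $\bD_W$ is a simple admissible sequence.
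Furthermore, the map $W\mapsto A(\bD_W)$ is injective, by Lemma \ref{lem:ideals}(a).

\begin{lem}\label{lem:translate}
For every monomial ideal $W$, every $n\geq 0$ and every ordinal $\alpha$, one has $(\bD_W)^{[n]}=\bD_{W^{[n]}}$ and $(\bD_W)^{(\alpha)}=\bD_{W^{(\alpha)}}$.
In particular, Theorem \ref{thm:tower} applies to $\bD_W$.
\end{lem}
\begin{prf}
The $k$-th terms of $(\bD_W)^{[n]}$ and $\bD_{W^{[n]}}$ clearly agree for $k\geq n$.
Let $k<n$.
By (C1) and (C2), the $k$-th term of $(\bD_W)^{[n]}$ is $D(E)$, where
$$E:=\{h\in G:h+\Gamma_{n-k}\subseteq W\cap\Gamma_n\}.$$
If $h\in E$, then $h+(n-k)\lambda\in\Gamma$ for every $\lambda\in\Lambda$.
Using two different generators $\lambda$, we see that all the coordinates of $h$ are non-negative, and so $h\in\Gamma_k$.
It follows that $E=W^{[n]}\cap\Gamma_k$.
This proves the first equality.
The second one follows from the first and (C3), by transfinite induction.
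\end{prf}

We can now prove Theorem \ref{thm:main1}.

\begin{thm}\label{thm:height}
Let $\gamma$ be an ordinal.
There is a unital $C^*$-algebra $A$ of density character $\max\{|\gamma|,\aleph_1\}$ with the following properties.
\smnoind
(a) $\hgt(A\otimes Q)=\gamma$ for every unital simple $C^*$-algebra $Q$.
In particular, $\hgt(A)=\gamma$.
\smnoind
(b) For every ordinal $\alpha$, the algebra $\Mit{\alpha}(A)$ is a primitive $AF$-algebra with a faithful tracial state.
\end{thm}
\begin{prf}
Take $\Lambda$ and a monomial ideal $W$ of length $\gamma$ as in Lemma \ref{lem:length}(a).
For any monomial ideal $V$, write $A^Q_V$ for the algebra $A(\bD_V)$ obtained from the coefficient system in Example \ref{eg:systems}(a).
By construction, $A^Q_V=A^\BC_V\otimes Q$ inside $\big(\bigotimes_LM_2\big)\otimes(U\rtimes_rG)\otimes Q$.
We set $A:=A^\BC_W$.

The cardinality of $L$ is $\kappa:=\max\{|\gamma|,\aleph_1\}$, and $A$ is generated by at most $\kappa$ elements.
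On the other hand, $A$ contains the $\kappa$ cylinders of type $(1,0)$, which are at distance one from each other.
So its density character is $\kappa$.
\smnoind
(a) Every $D(E)$ contains the identity operator.
Therefore, Theorem \ref{thm:tower}(c) and Lemma \ref{lem:translate} give
\begin{equation}\label{eqt:main}
\Mit{\alpha}(A^Q_W)=A^Q_{W^{(\alpha)}}\qquad\text{for every ordinal }\alpha.
\end{equation}
Since $V\mapsto A^Q_V$ is injective, the height of $A^Q_W$ is the length of $W$.
\smnoind
(b) By \eqref{eqt:main}, it suffices to consider $A^\BC_V$ for a monomial ideal $V$.
This algebra is primitive by Lemma \ref{lem:ideals}(c).
It inherits a faithful tracial state from $\big(\bigotimes_LM_2\big)\otimes(U\rtimes_rG)$.
For each $F$ and each choice of finite sets $E_k\subseteq V\cap\Gamma_k$ ($0\leq k\leq|F|$), one obtains a finite dimensional $C^*$-subalgebra of $A_F$ by restricting the coefficients $d$ in the block $A_{F,k}$ to $U(E_k)$.
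These subalgebras have dense union, and they form a directed family by \eqref{eqt:Pascal}.
\end{prf}

For instance, \eqref{eqt:main} turns the monomial ideal of Example \ref{eg:three} into an explicit $AF$-algebra $A$ with
$$A\subsetneq\Ml(A)\subsetneq\Mit{2}(A)\subsetneq\Mit{3}(A)=\Mit{4}(A).$$

\section{Heights in the different types}

We use the terminology of \cite{NW}, which builds on \cite{CP79} and \cite{PZ00}.
Write $a\sim b$ if $a=\sum_kc_k^*c_k$ and $b=\sum_kc_kc_k^*$ in norm, for some sequence $\{c_k\}$.
A positive element $a$ is \emph{finite} if $a\sim b\leq a$ forces $b=a$, and it is \emph{abelian} if it generates a commutative hereditary subalgebra.
A $C^*$-algebra is
\begin{itemize}
\item \emph{discrete} if each non-zero positive element dominates a non-zero abelian one;
\item \emph{of type} II if it has no non-zero abelian element, and each non-zero positive element dominates a non-zero finite one;
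\item \emph{of type} III if it has no non-zero finite element;
\item \emph{finite} if all its positive elements are finite, and \emph{essentially infinite} if it has no non-zero finite ideal.
\end{itemize}
We need the following results.
\begin{enumerate}[(T1)]
\item Any $C^*$-algebra $A$ has largest discrete, type II and type III ideals $A_{\rm d}$, $A_{\rm II}$ and $A_{\rm III}$. They are mutually orthogonal, and their sum is essential (\cite[Theorem 5.3]{NW}).
\item A prime $C^*$-algebra is discrete, of type II or of type III, and in the first two cases it is either finite or essentially infinite. If it is discrete and finite, then it is a matrix algebra (\cite[Propositions 6.1 and 6.2]{NW}).
\item Type II is preserved by strong Morita equivalence (\cite[Theorem 3.3]{NW}).
\end{enumerate}

\subsection{Discrete $C^*$-algebras}

The following consequence of known results shows that long towers can come only from types II and III.

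\begin{prop}\label{prop:discrete}
(a) If $A$ is discrete, then $\hgt(A)\leq2$.
\smnoind
(b) If $\hgt(A)>2$, then $\hgt(A)=\max\{\hgt(A_{\rm II}),\hgt(A_{\rm III})\}$.
\end{prop}
\begin{prf}
Recall that $\Ml$ is unchanged on passing to an essential ideal, and that it commutes with finite direct sums (see \cite[Section 2.3]{AM03}).
\smnoind
(a) By \cite[Theorem 2.3]{PZ00}, some commutative hereditary subalgebra $C_0(X)$ of $A$ generates an essential ideal $J$ (cf.\ \cite[Theorem 3.8]{NW}).
Being strongly Morita equivalent to $C_0(X)$, the ideal $J$ is the algebra of compact operators on a Hilbert $C_0(X)$-module.
That is, $J$ is the continuous trace algebra of a continuous Hilbert bundle over $X$.
The second local multiplier algebra of such an algebra is injective, by \cite[Theorem 6.7]{AFM11}.
Thus $\Mit{2}(A)=\Mit{2}(J)$ is an $AW^*$-algebra, and it equals its own local multiplier algebra by \cite[Theorem 2.3.8]{AM03}.
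\smnoind
(b) By (T1), we have $\Mit{\alpha}(A)=\Mit{\alpha}(A_{\rm d})\oplus\Mit{\alpha}(A_{\rm II})\oplus\Mit{\alpha}(A_{\rm III})$ for $\alpha\geq1$.
Now use part (a).
\end{prf}

\subsection{Type II finite and type III $C^*$-algebras}

\begin{prop}\label{prop:II-III}
Let $\gamma$ and $A$ be as in Theorem \ref{thm:height}.
Then $A$ is a prime type {\rm II} finite $C^*$-algebra, $A\otimes\mathcal{O}_2$ is a prime type {\rm III} $C^*$-algebra, and both have height $\gamma$.
\end{prop}
\begin{prf}
Both algebras are prime by Lemma \ref{lem:ideals}(c), and their heights are given by Theorem \ref{thm:height}(a).
Let $\tau$ be a faithful tracial state on $A$.
If $a\sim b\leq a$, then $\tau(a-b)=0$, and so $a=b$.
Hence $A$ is finite.
As it is infinite dimensional, (T2) shows that it is of type II.
Finally, $A\otimes\mathcal{O}_2$ is purely infinite by \cite[Proposition 4.5]{KR00}, and purely infinite $C^*$-algebras are of type III by \cite[Proposition 3.10(b)]{NW}.
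\end{prf}

\subsection{Type II essentially infinite $C^*$-algebras}

The proof of Proposition \ref{prop:discrete} shows that heights are bounded by two on the strong Morita equivalence class of any commutative $C^*$-algebra.
No such bound holds for algebras equivalent to a type II algebra of height zero.

\begin{prop}\label{prop:Morita}
For every successor ordinal $\gamma$, there are strongly Morita equivalent prime $C^*$-algebras $B$ and $R$ such that $B$ is of type {\rm II} and essentially infinite, $\hgt(B)=\gamma$ and $\hgt(R)=0$.
\end{prop}
\begin{prf}
Write $\gamma=\beta+1$, and take $\Lambda$ and $W$ as in Lemma \ref{lem:length}(b).
Let $R$ be the closed linear span of the operators $e^F_{x,y}$ with $|x|=|y|$.
This is the algebra $A(\bD)$ for $H_0=\BC$, $u_\lambda=1$ and $D_k=\BC$.
Here $\bD^{(\alpha)}=\bD$ for all $\alpha$, so $\hgt(R)=0$ by Theorem \ref{thm:tower}(c).
Being prime and infinite dimensional, with a faithful tracial state, $R$ is of type II.

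Now use the coefficient system in Example \ref{eg:systems}(b), and put $B_\alpha:=A(\bD_{W^{(\alpha)}})$ and $B:=B_0$.
Let $f$ be the projection of $\BC\oplus\ell^2(G)$ onto $\BC$.
The projection $p:=1\otimes f$ belongs to each $B_\alpha$.
It has a non-zero component in every block, and hence it is full in $B_\alpha$.
Moreover, $pBp=R\otimes f$.
Thus $B$ is strongly Morita equivalent to $R$, and it is of type II by (T3).
Since $W\cap\Gamma_1$ is infinite, $B$ contains a copy of $\CK(\ell^2)$.
The latter is not finite, and finiteness passes to $C^*$-subalgebras, so $B$ is not finite.
As $B$ is prime, (T2) implies that it is essentially infinite.

It remains to compute $\hgt(B)$.
We have $(W^{(\beta)})^{[n]}=\Gamma=W^{(\gamma)}$ for all $n\geq1$.
Theorem \ref{thm:tower}(b), applied to $\beta$ and to $\gamma$, therefore gives
$$\Mit{\gamma}(B)=M(B_\gamma)=\Mit{\gamma+1}(B),$$
so that $\hgt(B)\leq\gamma$.
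Suppose that $\hgt(B)\leq\beta$.
Then Theorem \ref{thm:tower}(a) yields
$$B_\beta\subseteq B_\gamma\subseteq\Mit{\gamma}(B)=\Mit{\beta}(B)\subseteq M(B_\beta).$$
Hence $B_\beta$ is an ideal of $B_\gamma$.
It contains the full projection $p$, and so $B_\beta=B_\gamma$.
This contradicts $W^{(\beta)}\neq W^{(\gamma)}$.
\end{prf}

\end{document}
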